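# A short proof of Mousley's theorem on the non-existence of boundary maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mousley proved that the embeddings of right-angled Artin groups in mapping class groups constructed by Clay–Leininger–Mangahas and by Koberda need not extend continuously to hierarchically hyperbolic boundaries. We give a short proof that does not use the bounded geodesic image theorem, the Behrstock inequality, or compactness of the boundary. One counterexample comes from a commutation identity. The other comes from the chain relation and the fact that an increasing homeomorphism of the line has the same fixed points as its nonzero powers. We also give a short proof of her extension criterion for free groups generated by powers of Dehn twists.

## 1. Introduction

Durham, Hagen and Sisto [DHS] attached a boundary to every hierarchically hyperbolic space (HHS), in particular to right-angled Artin groups $A(\Gamma)$ and mapping class groups $\mathrm{Mod}(S)$. A homomorphism $\phi\colon A(\Gamma)\to\mathrm{Mod}(S)$ **extends** if it is the restriction of a map
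$$\bar\phi\colon A(\Gamma)\cup\partial A(\Gamma)\to \mathrm{Mod}(S)\cup\partial\mathrm{Mod}(S)$$
that sends boundary to boundary and is continuous at every boundary point.

They asked whether two standard families of embeddings extend. For the free group $F(a,b)$, the right-angled Artin group on two non-adjacent vertices, these families are as follows.

* **Clay–Leininger–Mangahas (CLM) embeddings** [CLM, Theorem 2.2]. Let $X,X'$ be overlapping non-annular subsurfaces. Let $f,g$ be supported on $X,X'$ respectively and pseudo-Anosov there, with sufficiently large translation lengths on the curve graphs $\mathcal C(X),\mathcal C(X')$. Then $a\mapsto f$, $b\mapsto g$ is an injective quasi-isometric embedding.
* **Koberda embeddings** [Ko, Theorem 1.1]. If $\alpha,\beta$ are intersecting curves and $N$ is sufficiently large, then $a\mapsto T_\alpha^N$, $b\mapsto T_\beta^N$ is injective. Here $T_\alpha$ is the Dehn twist about $\alpha$.

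Mousley's main theorem answers the question negatively.

**Theorem A** ([Mo, Theorem 1.2]). *There are a surface $S$, a right-angled Artin group $A(\Gamma)$, a CLM embedding and a Koberda embedding $A(\Gamma)\to\mathrm{Mod}(S)$ such that neither embedding extends, whatever HHS structure is put on $A(\Gamma)$.*

We prove this with $A(\Gamma)=F(a,b)$ and $S$ any closed surface of genus at least $3$.

### The previous proof

The only earlier proof I know is Mousley's, and later work such as [ABR] refers to it. She finds a word $w$ and a curve $\eta$ such that $\phi(a^nw^n)$ twists linearly about $\eta$ while $\phi(a^n)$ does not. Her proof has two substantial parts.

* She shows that linear twisting forces the annulus about $\eta$ into the support of every limit point [Mo, Corollary 2.7 and Lemma 3.3]. This is a case analysis using the bounded geodesic image theorem and the Behrstock inequality. Compactness supplies the limit points.
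* She produces the twisting by following lifts of an auxiliary spiralling geodesic, with an induction on linking. For Dehn twists, $w$ is built in three stages from a configuration of lifts. A separate lemma controls the prefix $a^n$ [Mo, Lemmas 3.1, 4.3 and 5.2].

### What is new

We keep her idea that twisting about an annulus is the obstruction, and her use of boundary twists in the CLM example. Both parts of the proof are replaced.

1. **The obstruction (Lemma 1).** We inspect only the limit of the easy sequence $\phi(a^n)$. Two fixed curves show that its support is disjoint from $\eta$, and the definition of convergence does the rest. This removes the case analysis and the three theorems named above.
2. **The CLM example (Proposition 2).** We compare two embeddings that differ by a boundary twist. Nothing has to be estimated about a pseudo-Anosov map.
3. **The Koberda example (Proposition 3).** We do not construct $w$. If it did not exist, $T_\alpha$ and $T_\beta$ would have a common fixed point on a line, contradicting the chain relation.

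Sections 2 and 3 contain the whole proof of Theorem A. Section 4, which is not needed for it, proves the other theorem stated in Mousley's introduction.

**Theorem B** ([Mo, Theorem 1.3]). *Let $\alpha_1,\dots,\alpha_k$ be pairwise intersecting curves on $S$, and give $F=F(s_1,\dots,s_k)$ any HHS structure. For all sufficiently large $N$, the embedding $\phi(s_i)=T_{\alpha_i}^N$ extends if and only if the $\alpha_i$ pairwise fill $S$.*

No result of [Mo] is used. We do not treat her further generalizations of Theorem B [Mo, Theorems 5.3 and 6.1].

## 2. Background

### 2.1. Projections and boundaries

Let $S$ be a connected oriented surface of finite type and complexity at least $1$, with a complete hyperbolic metric of finite area. Curves are simple closed geodesics. Two curves *cross* if their intersection number is positive.

We use the subsurface projections $\pi_Y$ and the complete clean markings of [MM]. Put $d_Y(x,y)=\operatorname{diam}(\pi_Y(x)\cup\pi_Y(y))$ when both projections are nonempty, and write $d_\eta$ when $Y$ is the annulus about $\eta$. These functions satisfy the triangle inequality, and $d_{gY}(gx,gy)=d_Y(x,y)$. Fix a marking $\mu$. We use three standard facts.

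**(P)** For fixed curves or markings $x,y$, the numbers $d_Y(x,y)$ are bounded independently of $Y$. Indeed, every curve lies in the base of a marking, any two markings are joined by elementary moves, and an elementary move changes all projections by a uniformly bounded amount [MM, §2].

**(F)** For every HHS structure on a finitely generated free group $F$, the space $F\cup\partial F$ is the usual compactification by infinite reduced words [DHS, Theorem 4.3].

**(C)** A point of $\partial\mathrm{Mod}(S)$ is a formal sum $p=\sum c_Y\lambda_Y$ over a nonempty set of distinct, pairwise disjoint subsurfaces, called its *support*. Here $\lambda_Y\in\partial\mathcal C(Y)$, $c_Y>0$ and $\sum c_Y=1$. By the definition of the topology ([DHS, §2], recalled in [Mo, §2.8]), mapping classes $g_n$ converge to $p$ if and only if, for all $Y,Y'$ in the support:

* (C1) $\pi_Y(g_n\mu)\to\lambda_Y$;
* (C2) $d_Y(\mu,g_n\mu)/d_{Y'}(\mu,g_n\mu)\to c_Y/c_{Y'}$;
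* (C3) $d_W(\mu,g_n\mu)/d_Y(\mu,g_n\mu)\to0$ for each $W$ distinct and disjoint from every member of the support.

It makes no difference below whether (C3) is required uniformly in $W$.

Note also that if $\eta$ and $c$ are distinct disjoint curves, then some curve crosses $\eta$ and misses $c$. One such curve is the transversal to $\eta$ in a marking whose base contains both.

### 2.2. Reading twisting on a line

We unwind the definition of $d_\eta$. The resulting action on a line is the classical Nielsen–Thurston action; see [SW, §2].

Let $\tilde\eta\subset\mathbb H^2$ be a lift of a curve $\eta$, and let $h$ generate its stabilizer in $\pi_1S$. Identify the closed disk, minus the endpoints of $\tilde\eta$, with $\mathbb R\times[0,1]$ so that $h$ is the unit translation.

A vertex of $\mathcal C(\eta)$ is represented by an arc from a point $x$ of the bottom line to a point $y$ of the top line, up to integer translation. Call $y-x$ its *slope*. Arcs with disjoint interiors in the quotient annulus have slopes differing by at most $1$. So slope is a $1$-Lipschitz function on $\mathcal C(\eta)$.

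Let $g$ be a compactly supported, orientation-preserving diffeomorphism of $S$ fixing $\eta$ pointwise. It has a unique lift fixing $\tilde\eta$ pointwise. This lift commutes with $h$, so it induces increasing homeomorphisms $g_0,g_1$ of the bottom and top lines that commute with $t\mapsto t+1$. The maps $g\mapsto g_i$ are homomorphisms and are unchanged by isotopies fixing $\eta$ pointwise.

Any two values of the displacement $g_i(t)-t$ differ by less than $1$. Comparing the slopes of an arc and its image therefore gives
$$d_\eta(\nu,g\nu)\ \ge\ \big|(g_1(y)-y)-(g_0(x)-x)\big|-2\qquad\text{for all }x,y\in\mathbb R,\tag{1}$$
where $\nu$ is any marking or any curve crossing $\eta$.

For example, support $T_\eta$ in a thin collar on the top side of $\eta$, and consider the regions complementary to the lifted collars. The lift of $T_\eta$ is the identity on the region just below $\tilde\eta$ and equals $h^{\pm1}$ on the region just above. Taking points at infinity of these regions, we find $x,y$ with $(T_\eta)_0(x)=x$ and $(T_\eta)_1(y)=y\pm1$. Hence
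$$d_\eta(\nu,T_\eta^n\nu)\ge |n|-2,\qquad\text{and $(T_\eta)_1$ has no fixed point.}\tag{2}$$

## 3. Proof of Theorem A

Write $|u|$ for word length and $a^\infty$ for the infinite word $aaa\cdots$.

**Lemma 1.** *Let $F$ be a finitely generated free group with any HHS structure, and let $a$ be a basis element. Suppose that $\phi\colon F\to\mathrm{Mod}(S)$ extends and that $\phi(a)$ fixes two crossing curves $\eta,\delta$. If $u_n\to a^\infty$ and $|u_n|=O(n)$, then*
$$d_\eta(\mu,\phi(u_n)\mu)=o(n).$$

*Proof.* Put $f=\phi(a)$. By (F), the sequences $f^n$ and $\phi(u_n)$ converge to the same boundary point $p$. Let $Y$ be any member of its support.

If a curve $c$ fixed by $f$ had nonempty projection to $Y$, then
$$d_Y(\mu,f^n\mu)\le d_Y(\mu,c)+d_{f^{-n}Y}(c,\mu)$$
would be bounded by (P), contradicting (C1). So $\pi_Y(\eta)=\pi_Y(\delta)=\emptyset$. Since $\pi_Y(\eta)=\emptyset$, the annulus about $\eta$ is equal to $Y$ or disjoint from it. Since $\pi_Y(\delta)=\emptyset$, it is not equal to $Y$.

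Thus (C3) applies to this annulus and gives
$$d_\eta(\mu,\phi(u_n)\mu)=o\big(d_Y(\mu,\phi(u_n)\mu)\big).$$
Finally, $d_Y(\mu,\phi(u_n)\mu)=O(|u_n|)$ by (P) and the triangle inequality, applied one letter at a time. ∎

From now until the end of this section, $S$ is closed of genus at least $3$, and $F=F(a,b)$ has any HHS structure.

### The CLM example

Let $\eta$ bound a genus-two subsurface $\Sigma$. Choose a one-holed torus $X\subset\Sigma$ and a nonseparating curve $\gamma\subset X$, and put $X'=\Sigma\setminus\gamma$. The subsurfaces $X$ and $X'$ overlap, because $\gamma\subset\partial X'$ is a non-peripheral curve in $X$ and $\partial X$ is a non-peripheral curve in $X'$.

**Proposition 2.** *Let $f,g$ be any mapping classes supported on $X,X'$ respectively. At most one of the homomorphisms*
$$\phi_m\colon\ a\mapsto f,\quad b\mapsto gT_\eta^m\qquad(m\in\mathbb Z)$$
*extends.*

*Proof.* Choose $\delta$ crossing $\eta$ and missing $\partial X$. Both $\eta$ and $\delta$ lie outside $X$, so $f$ fixes them.

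Put $u_n=a^nb^n$. Since $T_\eta$ commutes with $f$ and $g$,
$$\phi_m(u_n)=T_\eta^{(m-l)n}\,\phi_l(u_n).$$
For $m\ne l$, (2) gives $d_\eta(\phi_l(u_n)\mu,\phi_m(u_n)\mu)\ge n-2$. If both $\phi_l$ and $\phi_m$ extended, this distance would be $o(n)$, by Lemma 1 and the triangle inequality. ∎

Choose $f,g$ pseudo-Anosov on $X,X'$ with translation lengths large enough for [CLM]. Since $\eta\subset\partial X'$, the class $gT_\eta$ is supported on $X'$ and acts on $\mathcal C(X')$ exactly as $g$ does. So $\phi_0$ and $\phi_1$ are both CLM embeddings, and at least one of them does not extend. By (F), which one fails does not depend on the HHS structure.

### The Koberda example

**Proposition 3.** *Let $\alpha,\beta$ intersect exactly once, and let $N\neq0$. Then $\phi\colon a\mapsto T_\alpha^N,\ b\mapsto T_\beta^N$ does not extend.*

*Proof.* Let $\eta$ bound the one-holed torus containing $\alpha\cup\beta$, and use §2.2 with this torus on the top side. The lifts of $T_\alpha$ and $T_\beta$ are the identity on the region just below $\tilde\eta$, so they fix a common point $x$ of the bottom line.

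Let $A,B$ be their actions on the top line. The chain relation $(T_\alpha T_\beta)^6=T_\eta$ holds in the torus relative to its boundary [FM, Proposition 4.12]. So by (2), $A$ and $B$ have no common fixed point.

An increasing homeomorphism of $\mathbb R$ has the same fixed points as each of its nonzero powers. Hence the action of $F$ on $\mathbb R$ given by $a\mapsto A^N$, $b\mapsto B^N$ has no global fixed point. Every orbit is therefore unbounded above, since a finite supremum of an orbit would be a global fixed point.

Choose $\delta$ crossing $\eta$ and missing $\alpha$. Then $A$ fixes the top endpoint $y$ of a lift of $\delta$ crossing $\tilde\eta$, and so fixes every point of $y+\mathbb Z$. Choose $w\in F$ with $w\cdot y\ge y+1$, and put
$$u_n=a^{(|w|+1)n}\,w^n.$$
The reduced form of $u_n$ begins with $a^n$, so $u_n\to a^\infty$. Also $|u_n|=O(n)$.

The action preserves order and commutes with integer translations. Thus $w^n\cdot y\ge y+n$, and hence $u_n\cdot y\ge y+n$. Now (1) gives
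$$d_\eta(\mu,\phi(u_n)\mu)\ge n-2.$$
Since $\phi(a)$ fixes $\eta$ and $\delta$, Lemma 1 shows that $\phi$ does not extend. ∎

For large $N$ this $\phi$ is a Koberda embedding. **This completes the proof of Theorem A.** ∎

## 4. Proof of Theorem B

Now $S$ is any surface as in §2.1.

### 4.1. A non-filling pair prevents extension

In place of the chain relation we use the classical fact that Dehn twists move points at infinity in only one direction. We include the proof, which is that of [SW, §2] adapted to our setting.

**Lemma 4.** *Let $\alpha\ne\eta$ be disjoint curves, and let $\tilde T$ be the lift of $T_\alpha$ fixing $\tilde\eta$ pointwise. Let $z$ lie on the top or bottom line. If some lift of $\alpha$ separates $z$ from $\tilde\eta$, then $\tilde T$ moves $z$ strictly clockwise within its line. Otherwise $\tilde T$ fixes $z$.*

Here "clockwise" is the direction around $\partial\mathbb H^2$ determined by the sign convention for twists.

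*Proof.* Let $\ell_1,\ell_2,\dots$ be the separating lifts, in order. They cut off open intervals $I_1\supset I_2\supset\cdots$ containing $z$. Let $h_j$ be the generator of the stabilizer of $\ell_j$ that moves the points of $I_j$ clockwise. By the definition of a twist, $\tilde T=h_1\cdots h_j$ on the region just beyond $\ell_j$.

Put $z_0=z$ and $z_j=h_1\cdots h_j(z)$. Each $h_j$ preserves $I_j$ and its order, so these points advance strictly clockwise in $I_1$. If there are exactly $j\geq 0$ separating lifts, then $\tilde Tz=z_j$. If there are infinitely many, the intervals $I_j$ shrink to $z$ and $z_j\in\tilde T(I_j)$, so $\tilde Tz=\lim z_j$. ∎

Suppose that $\alpha=\alpha_i$ and $\beta=\alpha_j$, with $i\ne j$, do not fill. Put $a=s_i$ and $b=s_j$, and let $N\ge1$. A regular neighbourhood of $\alpha\cup\beta$ has an essential boundary curve $\eta$, distinct and disjoint from $\alpha$ and $\beta$.

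A loop in $\alpha\cup\beta$ homotopic to $\eta$ lifts to an $h$-invariant path on one side of $\tilde\eta$, say the top. This path runs along a chain of lifts of $\alpha$ and $\beta$, each crossing the next. Crossing lifts cut off overlapping open intervals of the top line. The union of these intervals is connected and invariant under unit translation, so it is the whole line.

Orient $\mathbb R$ so that clockwise means increasing on the top line and decreasing on the bottom line. By Lemma 4, $g=T_\alpha^NT_\beta^N$ satisfies $g_1(y)>y$ for all $y$. By periodicity, $g_1(y)\ge y+\varepsilon$ for some $\varepsilon>0$.

Put $u_n=a^n(ab)^n$. By Lemma 4 again, $\phi(u_n)_1(0)\ge\varepsilon n$ and $\phi(u_n)_0(0)\le0$. So (1) gives
$$d_\eta(\mu,\phi(u_n)\mu)\ge\varepsilon n-2.$$
As $\phi(a)$ fixes $\eta$ and a curve crossing it, Lemma 1 shows that $\phi$ does not extend.

### 4.2. Pairwise filling curves give an extension

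This direction is a ping-pong argument in the style of [Ma] and [CLM], divided into the same two cases as in [Mo]. It is the only place where we use the following two theorems. Both hold for every sufficiently large constant $D$.

* **Behrstock inequality** ([Be, Theorem 4.3], [Ma, Lemma 2.13]). Suppose that $Y,W$ overlap and that the curve or marking $z$ projects to both. If $d_Y(z,\partial W)>D$, then $d_W(z,\partial Y)\le D$.
* **Bounded geodesic image** ([MM, Theorem 3.1]). If $x,y,c$ are curves with $d_c(x,y)>D$, then every geodesic from $x$ to $y$ in $\mathcal C(S)$ has a vertex that does not cross $c$.

Assume that the $\alpha_i$ pairwise fill, and fix a curve $\gamma$ crossing all of them. By (P), we may take $D\ge2$ so large that $d_Y(c,\mu)\le D$ whenever $c\in\{\gamma,\alpha_1,\dots,\alpha_k\}$ projects to $Y$. Let $N\ge5D+3$ and $t_i=T_{\alpha_i}^N$.

With $z$ ranging over all markings and over the curves crossing $\alpha_i$, put
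$$V_i=\{z: d_{\alpha_i}(z,\mu)\le2D\},\qquad U_i=\{z: d_{\alpha_i}(z,\mu)>3D\}.$$
Both $\mu$ and $\gamma$ lie in every $V_i$. For $i\ne j$ we have two observations.

**(a)** *A curve $z$ that does not cross $\alpha_i$ lies in $V_j$.*

Indeed, $z$ crosses $\alpha_j$ by the filling hypothesis, and $d_{\alpha_j}(z,\mu)\le d_{\alpha_j}(z,\alpha_i)+D\le1+D$.

**(b)** *If $z\in U_j$ and $\pi_W(\alpha_i)=\emptyset$, then $z$ projects to $W$ and $d_W(z,\mu)\le2D$. In particular $U_j\subset V_i$.*

Indeed, a component $c$ of $\partial W$ lies in $V_j$ by (a). So $W$ overlaps the annulus about $\alpha_j$, and $d_{\alpha_j}(z,c)>D$. If $z$ is a curve, it must then cross $c$, so it projects to $W$. The Behrstock inequality gives $d_W(z,\alpha_j)\le D$, and (b) follows.

By (2), $t_i^eV_i\subset U_i$ for $e\ne0$. Together with (b), this shows that every nonempty reduced word, written in syllables, satisfies
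$$\phi(s_{i_1}^{e_1}\cdots s_{i_m}^{e_m})\,V_{i_m}\subset U_{i_1}.\tag{3}$$
In particular $\phi$ is injective.

Let $u_n\to\omega\in\partial F$. We show that $\phi(u_n)$ converges to a boundary point depending only on $\omega$.

**Case 1: $\omega=v\,s_i^{\pm\infty}$.** By (P) and equivariance, convergence in (C) is preserved by left translation, so we may assume $v=1$. Write $u_n=s_i^{e_n}r_n$, where $e_n\to\pm\infty$ and $r_n$ does not begin with $s_i^{\pm1}$.

Let $W$ be equal to or disjoint from the annulus about $\alpha_i$. Then $t_iW=W$, so (3) and (b) give
$$d_W(t_i^{e_n}\mu,\phi(u_n)\mu)=d_W(\mu,\phi(r_n)\mu)\le2D.\tag{4}$$
By (2), $t_i$ acts loxodromically on $\mathcal C(\alpha_i)$. So by (4), $\pi_{\alpha_i}(\phi(u_n)\mu)$ converges to a point $\lambda\in\partial\mathcal C(\alpha_i)$ determined by the sign in $\omega$.

For the other subsurfaces $W$, choose a marking $\mu_i$ whose base contains $\alpha_i$. The twist $t_i$ changes only the transversal to $\alpha_i$, so $\pi_W(t_i^e\mu_i)=\pi_W(\mu_i)$ for all $e$. By (P) and (4), $d_W(\mu,\phi(u_n)\mu)$ is bounded independently of $W$ and $n$. Hence $\phi(u_n)\to\lambda$ by (C).

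**Case 2: $\omega=s_{i_1}^{e_1}s_{i_2}^{e_2}\cdots$ has infinitely many syllables.** Let $v_l$ be the product of the first $l-1$ syllables, and put $c_l=\phi(v_l)\alpha_{i_l}$.

Every curve $z$ crosses all but at most one of the $c_l$. Indeed, suppose that $z$ does not cross $c_m$, and let $l<m$. By (a), $\phi(v_m)^{-1}z\in V_{i_{m-1}}$. By (3), $\phi(v_l)^{-1}z\in U_{i_l}$, so $z$ crosses $c_l$.

Now let $u$ be a reduced word beginning with $v_{m+1}$, and let $l\le m$. By (3) and (b),
$$\phi(v_l^{-1}u)\gamma\in U_{i_l}\qquad\text{and}\qquad\phi(v_l^{-1})\gamma\in V_{i_l}.$$
So $d_{c_l}(\gamma,\phi(u)\gamma)>D$, and a fixed geodesic from $\gamma$ to $\phi(u)\gamma$ has a vertex $z_l$ that does not cross $c_l$. By the previous paragraph $z_1,\dots,z_m$ are distinct, so $d_S(\gamma,z_l)\ge m-1$ for some $l$.

If $u'$ also begins with $v_{m+1}$, its corresponding vertex $z_l'$ is within distance $2$ of $z_l$. Hence the Gromov product in $\mathcal C(S)$ satisfies
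$$\big(\phi(u)\gamma\mid\phi(u')\gamma\big)_\gamma\ \ge\ d_S(\gamma,z_l)-2\ \ge\ m-3.$$
Thus $\phi(u_n)\gamma$ converges to a point $\lambda\in\partial\mathcal C(S)$ depending only on $\omega$. No subsurface is disjoint from $S$, so $\phi(u_n)\to\lambda$ by (C).

**Continuity.** Define $\bar\phi(\omega)$ to be the limit just found. The space $\mathrm{Mod}(S)\cup\partial\mathrm{Mod}(S)$ is compact Hausdorff [DHS, §2 and Theorem 3.4], so $\bar\phi(\omega)$ has a basis of closed neighbourhoods $K$. For each such $K$, the convergence just proved gives an open set $O\ni\omega$ in the metrizable space $F\cup\partial F$ with $\phi(O\cap F)\subset K$. Taking limits gives $\bar\phi(O)\subset K$. So $\phi$ extends, and Theorem B is proved. ∎
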